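\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An elementary proof for complex surface potentials]{An elementary proof of the eigenvalue bound for complex surface potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Frank's theorem that the eigenvalues of a Schr\"odinger operator in $\R^d$ with a complex potential on a hyperplane are bounded in terms of the $L^q$ norm of the potential, $d-1<q\leq d$. The only oscillatory integral in the proof is the Fourier transform of the Poisson kernel, and no interpolation theorem is needed. The argument also shows that the $L^q$ norm can be replaced by the weak $L^q$ norm.
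\end{abstract}

\maketitle

\subsection*{Introduction and main results}

Eigenvalues of Schr\"odinger operators with complex potentials are not governed by a variational principle, but they can often still be bounded by a Lebesgue norm of the potential. On the line, Abramov, Aslanyan and Davies \cite{AAD} obtained such a bound in a few lines from the resolvent kernel $e^{-\kappa|x-y|}/(2\kappa)$. The extension to higher dimensions in \cite{F} rests on a much deeper fact, the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS}. We refer to \cite{St} for a recent survey.

The purpose of this note is to show that, for potentials carried by a hyperplane, the kernel $e^{-\kappa|x-y|}/\kappa$ suffices in every dimension. Let $d\geq 2$, write points of $\R^d$ as $x=(x',x_d)\in\R^{d-1}\times\R$, and let $\sigma\in L^q(\R^{d-1})$ be complex-valued, where $1<q<\infty$ and $q\geq d-1$. As usual,
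\begin{equation}
\label{eq:ham}
-\Delta+\sigma(x')\delta(x_d)\qquad\text{in}\ L^2(\R^d)
\end{equation}
is defined by its quadratic form on $H^1(\R^d)$. Thus $E\in\C$ is an eigenvalue if and only if there is a $0\neq\psi\in H^1(\R^d)$ such that, for all $\chi\in H^1(\R^d)$,
\begin{equation}
\label{eq:weak}
\int_{\R^d}\left(\nabla\psi\cdot\overline{\nabla\chi}-E\psi\overline\chi\right)dx
+\int_{\R^{d-1}}\sigma(x')\,\psi(x',0)\,\overline{\chi(x',0)}\,dx'=0\,.
\end{equation}
This is all we shall use about the operator. Throughout, we write
$$
q=2\gamma+d-1\,,
\qquad
\|\sigma\|_{q,w}^q:=\sup_{s>0}\, s^q\,\big|\{x'\in\R^{d-1}:\ |\sigma(x')|>s\}\big|\,.
$$
By Chebyshev's inequality, $\|\sigma\|_{q,w}\leq\|\sigma\|_q$.

The following theorem, with the integral on the right side, is the main result of Frank's paper \cite{Fs}.

\begin{theorem}\label{main}
For $d\geq 2$ and $0<\gamma\leq 1/2$, every eigenvalue $E\in\C$ of \eqref{eq:ham} with $\sigma\in L^q(\R^{d-1})$ satisfies
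$$
|E|^\gamma\leq D_{\gamma,d}\,\|\sigma\|_{q,w}^q
\leq D_{\gamma,d}\int_{\R^{d-1}}|\sigma(x')|^{2\gamma+d-1}\,dx'\,,
$$
where $D_{\gamma,d}$ depends only on $\gamma$ and $d$.
\end{theorem}

A few more lines give the two companion results of \cite{Fs} on individual eigenvalues, again with the weak norm. We do not discuss the bounds on eigenvalue sums in that paper.

\begin{theorem}\label{large}
For $d\geq 2$ and $\gamma>1/2$, every eigenvalue $E\in\C$ of \eqref{eq:ham} with $\sigma\in L^q(\R^{d-1})$ satisfies
$$
|E|^{1/2}\,\dist(E,[0,\infty))^{\gamma-1/2}\leq D_{\gamma,d}\,\|\sigma\|_{q,w}^q\,.
$$
\end{theorem}

\begin{theorem}\label{zero}
For $d\geq 3$ and $\sigma\in L^{d-1}(\R^{d-1})$, the operator \eqref{eq:ham} can have an eigenvalue only if $D_{0,d}\,\|\sigma\|_{d-1,w}^{d-1}\geq 1$, where $D_{0,d}$ depends only on $d$.
\end{theorem}

In \cite{Fs}, Theorem \ref{main} is reduced by the Birman--Schwinger principle to an $L^p\to L^{p'}$ bound for $(-\Delta-z)^{-1/2}$ on $\R^{d-1}$. That bound comes from complex interpolation for the family $(-\Delta-z)^{-\zeta}$. The essential input is a kernel estimate quoted from \cite{KRS}, which requires bounds on Bessel functions of complex order and argument, with control of their growth in $\im\zeta$. Eigenvalues in $[0,\infty)$ need a further approximation argument. Related Sobolev inequalities, for symbols vanishing on a curved hypersurface, were proved by Mandel \cite{M} using dyadic decompositions, Bochner--Riesz estimates and interpolation, and restrictions of resolvent estimates to hypersurfaces are studied in \cite{BP}. For other eigenvalue results with complex surface interactions, see \cite{BLLR,CK}.

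Our proof rests on two observations. First, on $\R^{d-1}$ the kernel of $(-\Delta+\kappa^2)^{-d/2}$ is a constant times $e^{-\kappa|x-y|}/\kappa$. This is an elementary member of the family in \cite{KRS}, and we need no other, because lower powers of the resolvent are averages of this one over the spectral parameter. Second, for $0<a<1$ the values of the symbol $(\xi^2-z)^{-a}$ lie in a sector of opening less than $\pi$, so a bound on its quadratic form is also a bound on that of the \emph{positive} symbol $|\xi^2-z|^{-a}$. The surface problem involves the power $1/2$, so there is room to choose $1/2<a<1$. The Cauchy--Schwarz inequality and the layer cake formula then finish the proof, including the endpoint $\gamma=1/2$. We use no Bessel function estimates, stationary phase, restriction theorem or interpolation theorem.

Several of the devices below are borrowed. Splitting a time integral between an $L^2$ bound and an $L^1\to L^\infty$ bound is the classical route from heat kernel bounds to Sobolev inequalities \cite{V}, and a similar balance underlies Tomas' restriction argument \cite{T}. Letting a frequency cut-off depend on the level in a layer cake formula is an idea of Chemin and Xu \cite{CX} and of Rumin \cite{R}; see \cite{N} for an exposition. The equation for the trace of an eigenfunction in the proof of Lemma \ref{trace} appears in \cite{Fs}, where its earlier use in \cite{FSh} is noted.

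%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{A weighted Sobolev inequality}

In this section all functions are defined on $\R^N$, $N=d-1$, and we assume that
\begin{equation}
\label{eq:ass}
0\leq\gamma\leq 1/2\qquad\text{and}\qquad q=2\gamma+d-1>1\,.
\end{equation}
The Fourier transform is the unitary one, $\hat u(\xi)=(2\pi)^{-N/2}\int e^{-i\xi\cdot x}u(x)\,dx$, and powers of complex numbers are taken with the principal branch. For $z\in\C$ and $u\in H^{1/2}(\R^N)$ let
$$
Q_z[u]:=\int_{\R^N}|\xi^2-z|^{1/2}\,|\hat u(\xi)|^2\,d\xi\,.
$$

\begin{proposition}\label{sob}
Assume \eqref{eq:ass}. Then for all measurable $V\geq 0$ with $\|V\|_{q,w}<\infty$, all $u\in H^{1/2}(\R^N)$ and all $z\in\C\setminus\{0\}$,
\begin{equation}
\label{eq:sob}
\int_{\R^N}V|u|^2\,dx\leq C_{\gamma,d}\,|z|^{-\gamma/q}\,\|V\|_{q,w}\,Q_z[u]\,.
\end{equation}
If $\gamma=0$, this also holds for $z=0$, with the factor $|z|^{-\gamma/q}$ omitted.
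\end{proposition}

We fix $a:=q/(q+1)$. Since $q>1$, we have
$$
1/2<a<1\qquad\text{and}\qquad a<q/2\leq d/2\,.
$$
We need two classical integrals, namely
\begin{align}
\label{eq:poisson}
\int_{\R^N}\frac{e^{i\xi\cdot x}}{(\xi^2+\kappa^2)^{d/2}}\,\frac{d\xi}{(2\pi)^N}&=c\,\frac{e^{-\kappa|x|}}{\kappa}
&&\text{if}\ \re\kappa>0\,,\\
\label{eq:beta}
\int_0^\infty\frac{t^{a-1}\,dt}{(1+tw)^{d/2}}&=b\,w^{-a}
&&\text{if}\ \re w>0\,,
\end{align}
with the positive constants $c=(2\pi)^{-N}\pi^{d/2}/\Gamma(d/2)$ and $b=\int_0^\infty t^{a-1}(1+t)^{-d/2}\,dt$. For $\kappa>0$, \eqref{eq:poisson} is the Fourier transform of the Poisson kernel \cite[Ch.~I, Thm.~1.14]{SW}, and for $w>0$, \eqref{eq:beta} follows by scaling. Both integrals converge absolutely and locally uniformly in the right half-plane, so the identities extend there by analyticity.

\begin{lemma}\label{nash}
There is a constant $A$, depending only on $\gamma$ and $d$, such that for $\im z>0$, $\tau>0$ and $g\in L^1\cap L^2(\R^N)$,
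$$
\int_{\R^N}\frac{|\hat g(\xi)|^2}{(\tau|\xi^2-z|)^{a}}\,d\xi
\leq A\left(\|g\|_2^2+|z|^{-\gamma}\,\tau^{-q/2}\,\|g\|_1^2\right).
$$
\end{lemma}

\begin{proof}
Let $w(\xi):=i(\xi^2-z)$, so that $\re w(\xi)=\im z>0$, and consider
$$
F(t):=\int_{\R^N}\frac{|\hat g(\xi)|^2}{(1+tw(\xi))^{d/2}}\,d\xi\,,\qquad t>0\,.
$$
Since $|1+tw|\geq 1+t\im z\geq 1$, we have $|F(t)|\leq\|g\|_2^2$.

To get a second bound, we write $1+tw(\xi)=it\,(\xi^2+\kappa^2)$ with $\kappa^2=-z-i/t$ and $\re\kappa>0$. The two factors have arguments $\pi/2$ and in $(-\pi,0)$, respectively, so their principal powers multiply, and \eqref{eq:poisson} gives
$$
F(t)=\frac{c}{(it)^{d/2}\,\kappa}\iint_{\R^N\times\R^N}\overline{g(x)}\,e^{-\kappa|x-y|}\,g(y)\,dx\,dy\,.
$$
Since $\im z>0$ and $0\leq 2\gamma\leq 1$,
$$
|\kappa|^2=|z+i/t|\geq\max\{|z|,t^{-1}\}\geq|z|^{2\gamma}\,t^{2\gamma-1}\,,
$$
and therefore $|F(t)|\leq c\,|z|^{-\gamma}\,t^{-q/2}\,\|g\|_1^2$.

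Now $\re w>0$ implies $\re w^{-a}\geq\cos(\pi a/2)\,|w|^{-a}$, and the cosine is positive because $a<1$. We use \eqref{eq:beta} and Fubini's theorem, which applies because $|1+tw|\geq 1+t\im z$. Taking the first bound on $F$ for $t<\tau$ and the second for $t>\tau$, we find
\begin{align*}
b\cos\frac{\pi a}{2}\int_{\R^N}\frac{|\hat g(\xi)|^2}{|\xi^2-z|^a}\,d\xi
&\leq\re\int_0^\infty t^{a-1}F(t)\,dt\\
&\leq\frac{\tau^a}{a}\,\|g\|_2^2+\frac{c\,\tau^{a-q/2}}{q/2-a}\,|z|^{-\gamma}\,\|g\|_1^2\,.
\end{align*}
It remains to divide by $\tau^a\,b\cos(\pi a/2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sob}]
The right side of \eqref{eq:sob} is continuous in $z$ and unchanged when $z$ is replaced by $\overline z$, so we may assume that $\im z>0$. We may also assume that $\lambda:=|z|^{-\gamma/q}\|V\|_{q,w}$ is positive. For $s>0$ let
$$
g_s:=\mathbf 1_{\{V>s\}}\,u\,,
\qquad
\rho_s(\xi):=1+\left(\frac{s}{\lambda\,|\xi^2-z|^{1/2}}\right)^{2a}.
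$$
By the Cauchy--Schwarz inequality,
$$
\|g_s\|_1^2\leq|\{V>s\}|\,\|g_s\|_2^2\leq|z|^\gamma\,(\lambda/s)^q\,\|g_s\|_2^2\,,
$$
so Lemma \ref{nash} with $\tau=(\lambda/s)^2$ yields $\int\rho_s|\hat g_s|^2\,d\xi\leq(1+2A)\|g_s\|_2^2$. Since $\|g_s\|_2^2=\int\overline{g_s}\,u\,dx$, Plancherel's theorem and the Cauchy--Schwarz inequality give
$$
\|g_s\|_2^4\leq\int_{\R^N}\rho_s|\hat g_s|^2\,d\xi\int_{\R^N}\frac{|\hat u|^2}{\rho_s}\,d\xi
\leq(1+2A)\,\|g_s\|_2^2\int_{\R^N}\frac{|\hat u|^2}{\rho_s}\,d\xi\,.
$$
We cancel $\|g_s\|_2^2$ when it is nonzero and integrate over $s$ to obtain
\begin{align*}
\int_{\R^N}V|u|^2\,dx=\int_0^\infty\|g_s\|_2^2\,ds
&\leq(1+2A)\int_{\R^N}|\hat u(\xi)|^2\int_0^\infty\frac{ds}{\rho_s(\xi)}\,d\xi\\
&=(1+2A)\left(\int_0^\infty\frac{dr}{1+r^{2a}}\right)\lambda\,Q_z[u]\,.
\end{align*}
The last integral is finite because $a>1/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

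\subsection*{Reduction to the hyperplane}

The next lemma takes the place of the Birman--Schwinger principle. It involves no resolvent, so it applies to every $E\in\C$, including $E\in[0,\infty)$.

\begin{lemma}\label{trace}
Let $E\in\C$ be an eigenvalue of \eqref{eq:ham}, and let $\mu\geq 0$ be such that
\begin{equation}
\label{eq:mu}
\int_{\R^{d-1}}|\sigma||u|^2\,dx'\leq\mu\,Q_E[u]
\qquad\text{for all}\ u\in H^{1/2}(\R^{d-1})\,.
\end{equation}
Then $\mu\geq 2$.
\end{lemma}

\begin{proof}
Let $\psi\neq 0$ satisfy \eqref{eq:weak}, and let $(\xi,\eta)\in\R^{d-1}\times\R$ be the Fourier variables dual to $(x',x_d)$. Recall that the trace $\phi=\psi(\cdot,0)$ belongs to $H^{1/2}(\R^{d-1})$ and that
\begin{equation}
\label{eq:trace}
\hat\phi(\xi)=(2\pi)^{-1/2}\int_\R\hat\psi(\xi,\eta)\,d\eta\,.
\end{equation}
By \eqref{eq:mu}, the functional $u\mapsto\int\sigma\phi\,\overline u\,dx'$ is bounded on $H^{1/2}(\R^{d-1})$. Hence it equals $\int h\,\overline{\hat u}\,d\xi$ for a function $h$ with $(1+\xi^2)^{-1/4}h\in L^2(\R^{d-1})$. Taking $\hat\chi\in C_c^\infty(\R^d)$ in \eqref{eq:weak} and using \eqref{eq:trace} for $\chi$, we see that
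\begin{equation}
\label{eq:fourier}
\hat\psi(\xi,\eta)=-(2\pi)^{-1/2}\,\frac{h(\xi)}{\eta^2+\xi^2-E}
\qquad\text{almost everywhere}\,.
\end{equation}
In particular, $h\not\equiv 0$. We claim that, for almost every $\xi$,
\begin{equation}
\label{eq:modulus}
|h(\xi)|=2\,|\xi^2-E|^{1/2}\,|\hat\phi(\xi)|\,.
\end{equation}
Where $\xi^2-E\notin(-\infty,0]$, this follows from \eqref{eq:trace}, \eqref{eq:fourier} and
$$
\int_\R\frac{d\eta}{\eta^2+\xi^2-E}=\frac{\pi}{\sqrt{\xi^2-E}}\,.
$$
Where $\xi^2-E\in(-\infty,0]$, the denominator in \eqref{eq:fourier} vanishes at a real $\eta$. Since $\hat\psi(\xi,\cdot)\in L^2(\R)$ for almost every $\xi$, this forces $h(\xi)=0$. Then $\hat\phi(\xi)=0$ by \eqref{eq:fourier} and \eqref{eq:trace}, and \eqref{eq:modulus} holds again.

Choose $u\in H^{1/2}(\R^{d-1})$ with $|\hat u|=|\hat\phi|$ and $h\,\overline{\hat u}=|h||\hat\phi|$. Then $Q_E[u]=Q_E[\phi]$, and by \eqref{eq:modulus}, the Cauchy--Schwarz inequality and \eqref{eq:mu},
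$$
2\,Q_E[\phi]=\int_{\R^{d-1}}h\,\overline{\hat u}\,d\xi
=\int_{\R^{d-1}}\sigma\phi\,\overline u\,dx'\leq\mu\,Q_E[\phi]\,.
$$
Since $h\not\equiv 0$, \eqref{eq:modulus} also shows that $Q_E[\phi]>0$. Thus $\mu\geq 2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorems \ref{main}, \ref{large} and \ref{zero}}

In Theorem \ref{main} we may assume that $E\neq 0$. Proposition \ref{sob} with $V=|\sigma|$ and $z=E$, together with Lemma \ref{trace}, gives
$$
2\leq C_{\gamma,d}\,|E|^{-\gamma/q}\,\|\sigma\|_{q,w}\,.
$$
This is Theorem \ref{main} with $D_{\gamma,d}=(C_{\gamma,d}/2)^q$. If $d\geq 3$, then \eqref{eq:ass} allows $\gamma=0$, and the same argument, now valid for $E=0$ as well, proves Theorem \ref{zero}.

In Theorem \ref{large} we have $q>d$, and we may assume that $r:=\dist(E,[0,\infty))^{1/2}$ is positive. Let $V:=|\sigma|\,\mathbf 1_{\{|\sigma|>r\}}$. Then
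$$
|\sigma|\leq r+V\,,
\qquad
r\,\|u\|_2^2\leq Q_E[u]\,,
\qquad
\|V\|_{d,w}^d\leq r^{d-q}\,\|\sigma\|_{q,w}^q\,.
$$
By the case $\gamma=1/2$ of Proposition \ref{sob}, inequality \eqref{eq:mu} holds with
$$
\mu=1+C_{1/2,d}\left(|E|^{-1/2}\,r^{d-q}\,\|\sigma\|_{q,w}^q\right)^{1/d}.
$$
Lemma \ref{trace} now gives $|E|^{1/2}\,r^{q-d}\leq C_{1/2,d}^d\,\|\sigma\|_{q,w}^q$. Since $q-d=2\gamma-1$, this is Theorem \ref{large}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
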